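\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{A short proof of the law of large numbers\\ for essential edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\E}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\Prob}[1]{\mathbb{P}\left(#1\right)}
\newcommand{\sm}{\setminus}
\newcommand{\Ess}{\mathcal{E}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\maketitle

\begin{abstract}
\noindent
Take a Poisson random hypergraph on $N$ vertices, and declare a vertex
identifiable whenever it lies in a hyperedge whose other vertices have
already been declared so. A hyperedge is essential if some vertex ceases
to be identifiable without it. Goldschmidt and Norris found the limiting
number of essential hyperedges per vertex, by showing that domains in the
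collapsed hypergraph are small. We give a short proof of their theorem
which never examines the collapsed hypergraph. It rests on the fact that,
whatever the parameters, one extra random hyperedge identifies only
$O(\sqrt N)$ new vertices on average.
\end{abstract}

\section{Introduction}

Poisson random hypergraphs were introduced by Darling and
Norris~\cite{DN} as a model which mixes hyperedges of all sizes and still
allows explicit limits to be calculated. This paper concerns one such
limit, due to Goldschmidt and Norris~\cite{GN}. Our aim is to obtain it
from an elementary feature of the model: the law of the hypergraph hardly
changes when one more hyperedge is added at random.

Let $V$ be a set of $N$ vertices. A hypergraph $\Gamma$ assigns to each
non-empty $a\subseteq V$ a number $\Gamma(a)\in\{0,1,2,\dots\}$ of
hyperedges over $a$. Hyperedges over sets of size $k$ are \emph{$k$-edges},
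and $1$-edges are \emph{patches}. Fix non-negative numbers
$\beta_1,\beta_2,\dots$ with $\sum_k k\beta_k<\infty$. In the Poisson
random hypergraph $\Lambda$, the variables $\Lambda(a)$ are independent and
\[
\Lambda(a)\sim\mathrm{Poisson}\left(N\beta_k\Big/\binom Nk\right),
\qquad k=|a|.
\]
Put $\beta(t)=\sum_k\beta_kt^k$ and
$t^*=\inf\{t\in[0,1):\beta'(t)+\log(1-t)<0\}$. Since $\beta'$ is
non-negative and continuous on $[0,1]$, we have $t^*<1$ and
\begin{equation}\label{eq:root}
\beta'(t^*)=-\log(1-t^*).
\end{equation}
As in \cite{GN}, the limit theorems are stated under the hypothesis
\begin{equation}\label{eq:hyp}
\beta'(t)+\log(1-t)>0\quad\text{for all }t\in[0,t^*).
\end{equation}

To \emph{collapse} a hypergraph, choose a vertex carrying a patch, delete
it from the vertex set and from every hyperedge containing it, and go on
in this way for as long as a patch remains. The deleted vertices are
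called \emph{identifiable}. They form a set $V^*(\Gamma)$ which does not
depend on the choices made (see Proposition~\ref{prop:closed}). Write
$V_N=|V^*(\Lambda)|$.

We use one earlier result, which is part of \cite[Theorem 2.1]{DN} and is
also the starting point of \cite{GN}.

\begin{thm}[Darling and Norris]\label{thm:DN}
Under \eqref{eq:hyp}, $V_N/N\to t^*$ in probability as $N\to\infty$.
\end{thm}

To make the paper self-contained, a short proof is included in the
appendix.

\section{Essential edges}

A hyperedge is \emph{essential} if deleting it before the collapse makes
the set of identifiable vertices smaller. Write $\Ess(N,k)$ for the number
of essential $k$-edges of $\Lambda$, and $\Ess(N)$ for the number of
essential hyperedges of all sizes. The result to be proved is
\cite[Theorem 2.1]{GN}.

\begin{thm}[Goldschmidt and Norris]\label{thm:main}
Under \eqref{eq:hyp}, in probability as $N\to\infty$,
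\begin{align}
\Ess(N,k)/N&\to k(1-t^*)(t^*)^{k-1}\beta_k,\qquad k\ge1,\label{eq:k}\\
\Ess(N)/N&\to-(1-t^*)\log(1-t^*).\label{eq:all}
\end{align}
\end{thm}

The proof in \cite{GN}, the only earlier one known to us, is a second
moment argument whose main task is to show that two hyperedges rarely
interact. It separates the possible interactions into cases, finds the
conditional law of the collapsed hypergraph, estimates its parameters,
checks that it is not supercritical in the limit, and applies the
branching process limit for domains from \cite{DLN}. Further steps deal
with overlapping hyperedges and with the sum over $k$.

We keep from \cite{GN} the use of second moments and the criterion for a
hyperedge to be essential. All the steps just listed become unnecessary
once we have Lemma~\ref{lem:stable}, which bounds the interaction by the
standard deviation of a Poisson variable.

The general tools are not new. Lemma~\ref{lem:mecke} is the Mecke formula
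\cite[Theorem 4.1]{LP}. The identity in Lemma~\ref{lem:second} is a case of
the variance formula for Kabanov--Skorohod integrals
\cite[Theorem 5]{Last}; Last and Molchanov~\cite{LM} use such integrals to
study the points generating the hull of a Poisson process. The idea of
controlling a leave-one-out count by the effect of a single extra sample
goes back to Rogers and Wagner~\cite{RW} and Devroye and Wagner~\cite{DW}.
We prove directly the few facts that we need.

\section{Adding a hyperedge}

Write $\Gamma+a$ and $\Gamma-a$ for $\Gamma$ with one hyperedge over $a$
added or deleted. Set
\[
g(\Gamma,a)=\begin{cases}1&\text{if }|a\sm V^*(\Gamma)|=1,\\
0&\text{otherwise.}\end{cases}
\]
The following is a form of the criterion in \cite[Proposition 4.1]{GN}.

\begin{prop}\label{prop:closed}
We have $V^*(\Gamma)\subseteq V^*(\Gamma+a)$, and the inclusion is strict
if and only if $g(\Gamma,a)=1$.
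\end{prop}

\begin{proof}
Call $S\subseteq V$ \emph{closed} if no hyperedge has exactly one vertex
outside $S$. The collapse stops exactly when the set of deleted vertices is
closed. It cannot leave a closed set $S$, since the first vertex deleted
outside $S$ would be the only vertex outside $S$ of some hyperedge. Hence
$V^*(\Gamma)$ is the smallest closed set of $\Gamma$. Now $S$ is closed for
$\Gamma+a$ if and only if it is closed for $\Gamma$ and $|a\sm S|\ne1$.
Both claims follow.
\end{proof}

To treat \eqref{eq:k} and \eqref{eq:all} together, fix a set $K$ of
positive integers. Below, sums over $a$ or $b$ run over the subsets of $V$
with size in $K$. By Proposition~\ref{prop:closed}, the number of essential
hyperedges with size in $K$ is
\begin{equation}\label{eq:count}
\Ess_K=\Ess_K(\Lambda)=\sum_a\Lambda(a)\,g(\Lambda-a,a),
\end{equation}
where terms with $\Lambda(a)=0$ are read as zero. The total number
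$M=\sum_a\Lambda(a)$ of hyperedges with size in $K$ is Poisson, with mean
$\lambda$, say. Until Section~\ref{sec:proof}, suppose that $\lambda>0$.
Let $A$ and $B$ be random sets, independent of each other and of $\Lambda$,
with
\[
\Prob{A=a}=\Prob{B=a}=\E{\Lambda(a)}/\lambda,\qquad |a|\in K.
\]

\begin{lemma}\label{lem:mecke}
For every non-negative function $F$,
\[
\mathbb{E}\Big[\sum_a\Lambda(a)F(\Lambda-a,a)\Big]=\lambda\,\E{F(\Lambda,A)}.
\]
\end{lemma}

\begin{proof}
A Poisson variable $Z$ satisfies $\E{Zf(Z-1)}=\E{Z}\E{f(Z)}$. Apply this to
$Z=\Lambda(a)$, given the other values of $\Lambda$, and sum over $a$.
\end{proof}

The next lemma is the key step.

\begin{lemma}\label{lem:stable}
We have $\Prob{g(\Lambda+B,A)\ne g(\Lambda,A)}\le\E{|A|}/\sqrt\lambda$.
\end{lemma}

\begin{proof}
Let $D=V^*(\Lambda+B)\sm V^*(\Lambda)$. Taking
$F(\Gamma,a)=|V^*(\Gamma+a)|$ in Lemma~\ref{lem:mecke} gives
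$\E{MV_N}=\lambda\,\E{|V^*(\Lambda+B)|}$. Since
$V^*(\Lambda)\subseteq V^*(\Lambda+B)$, it follows that
\[
\E{|D|}=\frac{\E{(M-\lambda)V_N}}{\lambda}
\le\frac{N\,\E{|M-\lambda|}}{\lambda}\le\frac N{\sqrt\lambda}.
\]
The two values of $g$ can differ only if $A$ meets $D$. The set $A$ is
independent of $D$ and, by symmetry, contains each vertex with probability
$\E{|A|}/N$. So $A$ meets $D$ with probability at most
$\E{|A|}\E{|D|}/N\le\E{|A|}/\sqrt\lambda$.
\end{proof}

\section{The second moment}

Let $p=p(\Lambda)=\E{g(\Lambda,A)\mid\Lambda}$ be the conditional
probability that a new hyperedge would be essential. We show that $\Ess_K$
is close to $\lambda p$. Abbreviate
\[
I=g(\Lambda,A),\quad I'=g(\Lambda+B,A),\quad
J=g(\Lambda,B),\quad J'=g(\Lambda+A,B).
\]

\begin{lemma}\label{lem:second}
We have
\[
\E{(\Ess_K-\lambda p)^2}=\lambda\,\E{I}+\lambda^2\,\E{(I'-I)(J'-J)}
\le\lambda+\lambda^{3/2}\,\E{|A|}.
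\]
\end{lemma}

\begin{proof}
By \eqref{eq:count} and Lemma~\ref{lem:mecke}, for any function $H\ge0$,
\begin{equation}\label{eq:H}
\E{\Ess_K\,H(\Lambda)}=\lambda\,\E{I\,H(\Lambda+A)}.
\end{equation}
Take $H=p$. Then $\E{\Ess_Kp}=\lambda\,\E{IJ'}$, which also equals
$\lambda\,\E{I'J}$, by exchanging $A$ and $B$. Next take $H=\Ess_K$, and
note that
\[
\Ess_K(\Lambda+A)=I+\sum_b\Lambda(b)\,g(\Lambda-b+A,b).
\]
Substitute this in \eqref{eq:H} and apply Lemma~\ref{lem:mecke}, given $A$,
with $F(\Gamma,b)=g(\Gamma+b,A)\,g(\Gamma+A,b)$. The result is
\[
\E{\Ess_K^2}=\lambda\,\E{I}+\lambda^2\,\E{I'J'}.
\]
Finally, $\E{p^2}=\E{IJ}$. Expanding $(\Ess_K-\lambda p)^2$ now gives the
identity. The inequality follows from Lemma~\ref{lem:stable}, because
$\E{(I'-I)(J'-J)}\le\Prob{I'\ne I}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $q_k$ be the proportion of $k$-subsets of $V$ having exactly one vertex
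outside $V^*(\Lambda)$, with $q_k=0$ for $k>N$. Then
$\lambda p=N\sum_{k\in K}\beta_kq_k$. Since $\lambda\le N\beta(1)$ and
$\lambda\,\E{|A|}\le N\beta'(1)$, Lemma~\ref{lem:second} gives
\[
\mathbb{E}\Bigg[\bigg(\frac{\Ess_K}N-\sum_{k\in K}\beta_kq_k\bigg)^2\Bigg]
\le\frac{\beta(1)}N+\beta'(1)\sqrt{\frac{\beta(1)}N}.
\]
This also holds when $\lambda=0$, as the left side is then zero.

Put $T=V_N/N$. If $k$ vertices are drawn uniformly with replacement, the
chance that exactly one draw falls outside $V^*(\Lambda)$ is
$k(1-T)T^{k-1}$, and the chance of a repetition is at most $k^2/N$. Hence
\[
\sum_{k\in K}\beta_k\left|q_k-k(1-T)T^{k-1}\right|
\le\sum_{k\ge1}\beta_k\min(1,k^2/N)\to0,
\]
by dominated convergence. Therefore
\begin{equation}\label{eq:general}
\frac{\Ess_K}N-(1-T)\sum_{k\in K}k\beta_kT^{k-1}\to0\quad\text{in }L^2.
\end{equation}
The subtracted term is a continuous function of $T\in[0,1]$, and
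$T\to t^*$ in probability by Theorem~\ref{thm:DN}. Taking $K=\{k\}$ proves
\eqref{eq:k}. Taking $K=\{1,2,\dots\}$ gives
$\Ess(N)/N\to(1-t^*)\beta'(t^*)$, which is \eqref{eq:all} by
\eqref{eq:root}. \hfill$\Box$

\medskip

Neither Theorem~\ref{thm:DN} nor hypothesis \eqref{eq:hyp} was used in
deriving \eqref{eq:general}. So \eqref{eq:general} also covers the critical
cases excluded in \cite{GN}, where $V_N/N$ can have a random limit
\cite[Theorem 2.2]{DN}. Whenever $V_N/N\to Z$ in distribution, we obtain
$\Ess(N,k)/N\to k(1-Z)Z^{k-1}\beta_k$ and $\Ess(N)/N\to(1-Z)\beta'(Z)$ in
distribution.

\appendix
\section{Identifiable vertices}

We prove Theorem~\ref{thm:DN} by the threshold method of
Sellke~\cite{Sellke} and Scalia-Tomba~\cite{ST}, in the form used for
bootstrap percolation in \cite[Section 2]{JLTV}.

If $|S|=n<N$ and $v\notin S$, the number of hyperedges whose only vertex
outside $S$ is $v$ is Poisson with mean
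\[
\mu_n=\sum_{k=1}^N k\beta_k\binom n{k-1}\Big/\binom{N-1}{k-1}.
\]
This is non-decreasing in $n$. The ratio of binomial coefficients lies in
$[0,1]$ and, for fixed $k$, equals $(n/N)^{k-1}+O(1/N)$ uniformly in $n<N$.
Since $\sum_kk\beta_k<\infty$, we get
$\max_{n<N}|\mu_n-\beta'(n/N)|\to0$.

Run the collapse, always deleting the first available vertex in a fixed
ordering of $V$. At stage $n$, let $S_n$ be the set of the $n$ vertices
deleted so far, and reveal $\Lambda(a)$ for all $a$ with $|a\sm S_n|=1$.
This determines the number $U_n$ of remaining vertices without a patch.
We have $U_0\sim\mathrm{Bin}(N,e^{-\mu_0})$.

A vertex $v$ with no patch at stage $n-1$ gains one at stage $n$ exactly
when there is a hyperedge over some $a$ with $a\sm S_n=\{v\}$ and
$|a\sm S_{n-1}|=2$. These sets have not been examined before, and their
Poisson means sum to $\mu_n-\mu_{n-1}$. Different vertices $v$ give
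disjoint families of sets. So, given the past, provided stage $n<N$ is
reached,
\[
U_n\sim\mathrm{Bin}\big(U_{n-1},e^{-(\mu_n-\mu_{n-1})}\big).
\]
Moreover, $V_N$ is the first $n<N$ with $U_n\ge N-n$, or $N$ if there is
none.

By lack of memory, the same initial law and transitions arise from
$U_n=\#\{i\le N:\xi_i>\mu_n\}$, where the $\xi_i$ are independent
exponential variables of mean $1$. We may therefore use this process to
find the law of $V_N$. Put $f(t)=1-t-e^{-\beta'(t)}$. By the
Glivenko--Cantelli theorem,
\[
\max_{n<N}\left|\frac{N-n-U_n}N-f(n/N)\right|\to0\quad\text{in probability}.
\]
The function $f$ is continuous and has the sign of $\beta'(t)+\log(1-t)$.
Let $0<\epsilon<1-t^*$. By \eqref{eq:hyp}, $f$ is bounded below by a
positive constant on the possibly empty interval $[0,t^*-\epsilon]$. By the
definition of $t^*$, it is bounded above by a negative constant on some
open subinterval of $(t^*,t^*+\epsilon)$. Hence
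$\Prob{|V_N/N-t^*|\le\epsilon}\to1$. \hfill$\Box$

\end{document}
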